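\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ib}{i_{\cB}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Error Bounds for Greedy Regression Trees\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the mean squared error bounds of Syrgkanis and Zampetakis for shallow greedy regression trees on $d$ binary features, of which $r$ are relevant. One argument covers both of their algorithms and all of their regimes. Its only probabilistic input is an inequality about a single subcube, valid however small the probability of that subcube is. The same inequality controls the choice of splits, the leaf averages and the empty leaves. The proof also sharpens the bounds. For independent features, the rates $n^{-1/2}$ and $n^{-1/3}$ become $n^{-1}$, with no lower bound on the signal strength or on the cell probabilities.
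\end{abstract}

\section{Introduction}

A regression tree \cite{BFOS84} is grown by repeatedly making the split that most reduces the training error. Such a tree is hard to analyze, because the same data choose the splits and fill the leaves. Syrgkanis and Zampetakis \cite{SZ20} proved that, for binary features and a sparse target, its error depends only logarithmically on the number of features. They treat \emph{level splits}, where all nodes of a level use one feature, and \emph{Breiman's algorithm}, where each node picks its own. Their two main results, Theorems 3.3 and 4.4 of \cite{SZ20}, contain seven bounds for shallow trees. The proof combines a localized Rademacher analysis of the variance, a separate bias analysis for each algorithm, and further arguments for cells that are empty or have small probability.

In this work we derive all seven bounds from one argument of about two pages, which uses only the Hoeffding and Chernoff bounds. We do not revisit the additional results of \cite{SZ20} on honest forests.

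There are three regimes, and in each of them we get the same rate for both algorithms. We state the rates up to logarithmic factors. Under approximate submodularity with constant $C$, the error is of order $n^{-1/(Cr+1)}$, where \cite{SZ20} has $n^{-1/(Cr+2)}$ and $n^{-1/(Cr+3)}$. If the features are also independent, the error is of order $C2^r/n$, where \cite{SZ20} has square and cube roots of $2^r/n$. Under strong sparsity we recover their rate $2^r/n$.

The proof rests on the following observation. Let a cell have probability $p$ and mean outcome $\mu$, with empirical versions $\hat p$ and $\hat\mu$. Then, whatever the value of $p$,
\[
\sqrt{\hat p}\,(\hat\mu-c)=\sqrt{p}\,(\mu-c)+\tilde O(n^{-1/2})\qquad\text{for all }c\in[-1,1].
\]
Taking $c=\hat\mu$ bounds the error of a leaf. Minimizing over $c$ bounds the error of the splitting criterion, because the square root of the gain of a split is the smallest Euclidean norm of a vector with entries of this form. The rest of the proof is deterministic.

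Several later papers analyze Breiman's algorithm under the sufficient impurity decrease condition of Chi, Vossler, Fan and Lv \cite{CVFL22}, who also treat binary features. Mazumder and Wang \cite{MW23} work with continuous features whose density is bounded above and below. They compare empirical and population cell counts, means and gains, and obtain a geometrically decaying bias plus a term of order $2^k/n$ at depth $k$. Our first bound has the form of theirs, and their exponent is slightly better. Tan, Klusowski and Balasubramanian \cite{TKB24} obtain fast rates for uniform binary features, with a stopping threshold placed below the signal strength. Closest to our probabilistic step is the work of Xu, Cai and Tan \cite[Section 2]{XCT26}. They prove that the square root of the gain concentrates uniformly over rectangles, with no density assumption. Separate lemmas control the averages in cells of large enough mass and the mass of the children of a split. These results build on the empirical process bounds of \cite{XGT26}.

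Thus the square-root scale is not our idea. Neither are the telescoping and contraction steps in Section~\ref{sec:population}, which follow \cite{SZ20} and go back to \cite{NWF78}, nor the remark from \cite{SZ20} that an irrelevant split certifies a small residual. What we contribute is the reduction of all the probabilistic estimates to one scalar inequality, and a formulation in which the two algorithms are one. This removes the empirical process theory and every case distinction between large and small cells. The papers on continuous features address a more general setting, and we do not claim to simplify their theorems.

\section{Model and Preliminaries}

We observe $n$ independent copies $(x^{(s)},y^{(s)})$ of a pair $(x,y)$, where $x\in\{0,1\}^d$, $d\ge2$, and
\[
y=m(x)+\eps,\qquad |m|\le\tfrac12,\qquad|\eps|\le\tfrac12,\qquad\E[\eps\mid x]=0 .
\]
The error of an estimate $m_n$ is $\MSE=\E_x[(m_n(x)-m(x))^2]$. We write $\log$ for the logarithm to base $2$.

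\begin{definition}[\textsc{Sparsity}]
The function $m$ is \emph{$r$-sparse} if it depends only on the coordinates in a set $R\subseteq[d]$ of size $r\ge1$.
\end{definition}

\begin{definition}[\textsc{Cells}]
A \emph{cell of depth at most $k$} is a subset of $\{0,1\}^d$ cut out by at most $k$ conditions of the form $x_i=z$. There are at most $(2d+1)^k$ of them. For a cell $A$ we put $A^i_z=\{x\in A:x_i=z\}$, $p(A)=\Prob(x\in A)$ and $\mu(A)=\E[y\mid x\in A]$. We write $\hat p(A)$ for the fraction of the samples that lie in $A$ and $\hat\mu(A)$ for their average label. A mean over a set of mass zero is defined to be $0$.
\end{definition}

\begin{definition}[\textsc{Residual and Gain}]
Let $\cB$ be a family of disjoint cells, with total probability $p(\cB)$. For $T\subseteq[d]$, let $\cB\vee T$ be the family of nonempty cells obtained by splitting every member of $\cB$ on all coordinates in $T$. The \emph{residual} of $\cB$ and the \emph{gain} of coordinate $i$ are
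\[
L(\cB)=\sum_{A\in\cB}\E\big[(m(x)-\mu(A))^2\,\mathbf 1\{x\in A\}\big],\qquad G(\cB,i)=L(\cB)-L(\cB\vee\{i\}).
\]
The empirical gain $\hat G$ is defined in the same way from $\hat L(\cB)=\frac1n\sum_{A\in\cB}\sum_{s:\,x^{(s)}\in A}(y^{(s)}-\hat\mu(A))^2$.
\end{definition}

For every cell $A$ and every constant $c$ we have
\begin{equation}\label{eq:pyth}
\E\big[(m(x)-c)^2\,\mathbf 1\{x\in A\}\big]=L(\{A\})+p(A)(\mu(A)-c)^2 .
\end{equation}
Add this identity over $A^i_0$ and $A^i_1$ and minimize over $c$. The left side has minimum $L(\{A\})$, attained at $c=\mu(A)\in[-1,1]$. Summing over $A\in\cB$ gives
\begin{equation}\label{eq:gain}
G(\cB,i)=\min_{c\in[-1,1]^{\cB}}\ \sum_{A\in\cB}\ \sum_{z\in\{0,1\}}p(A^i_z)\big(\mu(A^i_z)-c_A\big)^2 .
\end{equation}
The same computation on the sample shows that \eqref{eq:gain} holds with $\hat G,\hat p,\hat\mu$ in place of $G,p,\mu$. By \eqref{eq:gain}, splitting never increases $L$. Since $|m|\le\frac12$, we also have $0\le G(\cB,i)\le L(\cB)\le p(\cB)/4$.

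\section{Consistency of Both Algorithms for Sparse Functions}

In this section we state the main theorem and prove its deterministic half. The probabilistic half is in the Appendix.

The two algorithms differ only in which cells must share a split. For level splits, a \emph{block} is a partition of the form $\{\{0,1\}^d\}\vee S$. For Breiman's algorithm, a \emph{block} is a family consisting of one nonempty cell. In both cases the cells of a block $\cB$ have a common set $S(\cB)$ of fixed coordinates.

\begin{assumption}[\textsc{Approximate Submodularity}]\label{asp:sub}
There is $C\ge1$ such that $G(\cB\vee T,i)\le C\,G(\cB,i)$ for every block $\cB$, every $T\subseteq[d]$ and every $i\in[d]$.
\end{assumption}

\begin{assumption}[\textsc{Strong Sparsity}]\label{asp:strong}
We have $r<d$, and there is $\beta>0$ such that $G(\cB,i)\ge G(\cB,j)+\beta\,p(\cB)$ for every block with $S(\cB)\subsetneq R$, every $i\in R\setminus S(\cB)$ and every $j\notin R$.
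\end{assumption}

\begin{assumption}[\textsc{Marginal Lower Bound}]\label{asp:mass}
There is $\zeta\in(0,1]$ such that $\Prob(x_R=w)\ge\zeta/2^r$ for all $w\in\{0,1\}^r$.
\end{assumption}

These follow from the assumptions of \cite{SZ20}. For level splits, the first two are their Assumption 3.1 and a special case of their Assumption 3.2. For Breiman's algorithm, they are special cases of their Assumptions 4.1 and 4.2, multiplied by the probability of the cell. The third is a special case of their Assumption 4.3. We write $r<d$ because strong sparsity says nothing when there is no irrelevant feature.

\medskip
\begin{algorithm}[H]
\caption{Greedy Tree of Depth $k$}\label{alg}
$\cP_0\leftarrow\{\{0,1\}^d\}$\;
\For{$h=0,\dots,k-1$}{
Divide $\cP_h$ into blocks: a single block for level splits, one block per cell for Breiman's algorithm\;
For each block $\cB$, choose $\ib\in[d]$ maximizing $\hat G(\cB,\cdot)$, breaking ties arbitrarily\;
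Let $\cP_{h+1}$ be the union of the families $\cB\vee\{\ib\}$\;
}
\Return the function $m_n$ that equals $\hat\mu(A)$ on each $A\in\cP_k$ that contains a sample, and an arbitrary constant in $[-1,1]$ on each other cell of $\cP_k$\;
\end{algorithm}
\medskip

This covers Algorithms 1 and 3 of \cite{SZ20} without honesty. Their splitting criteria are increasing affine functions of $\hat G$, and their size parameter $t$ corresponds to $k=\log t$ levels, as in their proofs. Their level-split estimate uses an average over a larger cell when a leaf is empty, which the last line allows. Their version of Breiman's algorithm does not split a cell with at most one sample. All empirical gains vanish in such a cell, so we may keep splitting it and let the pieces inherit its prediction. This does not change $m_n$.

\begin{theorem}\label{thm:main}
Let $m$ be $r$-sparse, let $k\ge1$ and $\delta\in(0,1)$, and put
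\[
\theta=\frac{72}{n}\ln\frac{4(2d+1)^k}{\delta}.
\]
With probability at least $1-\delta$, the output of either version of Algorithm~\ref{alg} satisfies the following.
\begin{enumerate}
\item Under Assumption~\ref{asp:sub}, $\ \MSE\le2^{-k/(Cr)}+4\cdot2^k\theta$.
\item Under Assumption~\ref{asp:sub}, if the features are independent and $k\ge r$, then $\MSE\le(Cr\,2^r+2^k)\,\theta$.
\item Under Assumption~\ref{asp:strong}, if $k\ge r$ and $2^r\theta<\zeta\beta^2$, then $\MSE\le2^k\theta$. Here $\zeta=1$ for level splits, while for Breiman's algorithm we also require Assumption~\ref{asp:mass} and take $\zeta$ from there.
\end{enumerate}
\end{theorem}

We now read off the seven bounds of \cite{SZ20}. Put $\ell=\log(d/\delta)\ge1$ and $w=2^r\ell/n$, and note that $\theta=O(k\ell/n)$. Since $\MSE\le9/4$ always, we may assume $\ell<n$ in the first item below. In the other two we may assume $w\le1$, which gives $r\le\log n$.

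\begin{itemize}
\item For $a\ge1$, take $k=\lceil\frac{Cr}{Cr+a}\log(n/\ell)\rceil$. Then $2^{-k/(Cr)}\le(\ell/n)^{1/(Cr+a)}$ and $2^k\ell/n\le2(\ell/n)^{a/(Cr+a)}$, so part 1 gives
\[
\MSE=O\big((\ell/n)^{1/(Cr+a)}\log n\big).
\]
The choices $a=2$ and $a=3$ give their Theorems 3.3(1) and 4.4(1), at the depths prescribed there. The choice $a=1$ improves on both.

\item With $k=r$, part 2 gives $\MSE=O(r^2\min\{1,Cw\})$. We have $\min\{1,Cw\}\le C\sqrt w$ and $\min\{1,Cw\}\le(C^2w)^{1/3}$. This gives the rates $\tilde O(C\sqrt w)$, $\tilde O((C^2w)^{1/3})$ and $\tilde O(C\sqrt{w/\zeta})$ of their Theorems 3.3(2), 4.4(2) and 4.4(3).

\item With $k=r$, part 3 gives $\MSE=O(w\log n)$ once $n$ exceeds a constant times $r2^r\ell/(\zeta\beta^2)$. This is their Theorem 3.3(3) and their Theorem 4.4(4).
\end{itemize}

Theorem 4.4 of \cite{SZ20} is worded with only a lower bound on $t$, although its proof incurs a variance term $\tilde O(t\ell/n)$. Theorem~\ref{thm:main} likewise gives the stated rates for every larger $t$ at which this term is within the rate. Section~\ref{sec:depth} shows that some such restriction is necessary.

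\subsection{Both Algorithms in the Population Model}\label{sec:population}

We analyze the population algorithm, which maximizes $G$ instead of $\hat G$, but we allow it some slack. The sample algorithm will turn out to be a special case.

\begin{definition}[\textsc{Approximately Greedy Trees}]
Partitions $\cP_0,\dots,\cP_k$, built block by block as in Algorithm~\ref{alg}, form a \emph{$\theta$-greedy tree} if every chosen coordinate $\ib$ satisfies
\begin{equation}\label{eq:greedy}
\sqrt{G(\cB,i)}\le\sqrt{G(\cB,\ib)}+\sqrt{\theta|\cB|}\qquad\text{for all }i\in[d].
\end{equation}
\end{definition}

\begin{lemma}[Bias]\label{lem:bias}
Consider a $\theta$-greedy tree. Under the hypotheses of parts 1, 2 and 3 of Theorem~\ref{thm:main}, respectively,
\[
L(\cP_k)\le2^{-k/(Cr)}+3\cdot2^k\theta,\qquad L(\cP_k)\le Cr\,2^r\theta,\qquad L(\cP_k)=0 .
\]
\end{lemma}

\begin{proof}
Write $R=\{i_1,\dots,i_r\}$. Since $L(\cB\vee R)=0$, Assumption~\ref{asp:sub} and \eqref{eq:greedy} give, for each block that is split,
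\begin{equation}\label{eq:residual}
L(\cB)=\sum_{s=1}^rG\big(\cB\vee\{i_1,\dots,i_{s-1}\},i_s\big)\le Cr\Big(\sqrt{G(\cB,\ib)}+\sqrt{\theta|\cB|}\Big)^2 .
\end{equation}

\emph{Part 1.} By $(a+b)^2\le\frac43a^2+4b^2$, inequality \eqref{eq:residual} gives $G(\cB,\ib)\ge\frac{3}{4Cr}L(\cB)-3\theta|\cB|$. Sum over the blocks of $\cP_h$, and use $|\cP_h|\le2^h$ and $\ln2<\frac34$:
\[
L(\cP_{h+1})\le\Big(1-\frac3{4Cr}\Big)L(\cP_h)+3\cdot2^h\theta\le2^{-1/(Cr)}L(\cP_h)+3\cdot2^h\theta .
\]
Iterating from $L(\cP_0)\le1$ gives the first bound.

For the other two parts, call a block \emph{wasteful} if $\ib\notin R\setminus S(\cB)$. Cut each branch of the tree at its first wasteful block, or at level $r$ if it gets there first. The blocks at the cuts make up a partition $\cQ$ with at most $2^r$ cells. Since $\cP_k$ refines it, $L(\cP_k)\le L(\cQ)$. A block cut at level $r$ has $S(\cB)=R$, so its residual is zero. It remains to consider a block $\cB$ cut earlier. Such a block is wasteful and has $S(\cB)\subsetneq R$.

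\emph{Part 2.} Either $\ib$ is already fixed in $\cB$, or $x_{\ib}$ is independent of $x_R$ within each cell. In both cases the split changes no mean, so $G(\cB,\ib)=0$. Then \eqref{eq:residual} reads $L(\cB)\le Cr\,\theta|\cB|$. Summing over the blocks of $\cQ$ gives the second bound.

\emph{Part 3.} We show that there is no such block. Take $i\in R\setminus S(\cB)$. Then $G(\cB,i)-G(\cB,\ib)\ge\beta p(\cB)$. This is Assumption~\ref{asp:strong} if $\ib\notin R$. If $\ib\in S(\cB)$, it follows from that assumption with any $j\notin R$, because $G(\cB,\ib)=0\le G(\cB,j)$. Factor the difference of squares, and use \eqref{eq:greedy} and $G\le p(\cB)/4$:
\[
\beta\,p(\cB)\le\sqrt{\theta|\cB|}\,\Big(\sqrt{G(\cB,i)}+\sqrt{G(\cB,\ib)}\Big)\le\sqrt{\theta|\cB|\,p(\cB)} .
\]
On the other hand, $p(\cB)\ge\zeta2^{-r}|\cB|$. For level splits this holds because $p(\cB)=1$ and $|\cB|\le2^r$. For Breiman's algorithm it holds because the one cell of $\cB$ contains a set $\{x_R=w\}$. Together the two inequalities give $\zeta\beta^2\le2^r\theta$, contrary to the hypothesis.
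\end{proof}

\section{Necessity of an Upper Bound on the Depth}\label{sec:depth}

This section only justifies our reading of the parameter $t$ and is not used in the proof. Let $d=n$, let $x$ be uniform, let $m(x)=x_1/8$, and let $\eps$ be independent of $x$ and uniform on $\{e:\frac14\le|e|\le\frac12\}$. All our assumptions hold, with $r=C=\zeta=1$ and $\beta=1/256$. With probability tending to one, the $n$ feature vectors are distinct. Almost surely, every split that separates some samples has positive empirical gain. So with unlimited $t$, Breiman's algorithm stops with exactly one sample in each leaf. Every prediction is then off by at least $\frac14-\frac18$, and $\MSE\ge1/64$.

\appendix

\section{Concentration on a Single Cell}

This section contains all the probability in the proof. Put $\eta=\sqrt{\theta/72}$, so that $4e^{-n\eta^2}=\delta/(2d+1)^k$.

\begin{lemma}\label{lem:cell}
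With probability at least $1-\delta$, every cell $A$ of depth at most $k$ and every $c\in[-1,1]$ satisfy
\begin{equation}\label{eq:cell}
\Big|\sqrt{\hat p(A)}\,\big(\hat\mu(A)-c\big)-\sqrt{p(A)}\,\big(\mu(A)-c\big)\Big|\le3\eta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $A$ and drop it from the notation. We may assume $p>0$, since otherwise $\hat p=0$ almost surely. The quantity inside the absolute value equals
\[
\sqrt{\hat p}\,(\hat\mu-\mu)+\big(\sqrt{\hat p}-\sqrt p\big)(\mu-c).
\]

Hoeffding's inequality \cite{Hoe63} says that an average of $N$ independent variables in $[-1,1]$ deviates from its mean by more than $u$ with probability at most $2e^{-Nu^2/2}$. Given which samples fall in $A$, their $n\hat p$ labels are independent with mean $\mu$. Hence
\[
\Prob\big(\sqrt{\hat p}\,|\hat\mu-\mu|>\sqrt2\,\eta\big)\le2e^{-n\eta^2},
\]
where the event is empty if $\hat p=0$.

Next, the binomial variable $n\hat p$ satisfies Okamoto's inequality \cite{Oka59},
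\[
\Prob\big(|\sqrt{\hat p}-\sqrt p|>\eta\big)\le2e^{-n\eta^2}.
\]
We include its proof. For $a>0$, put $\lambda=\frac12\ln(a/p)$ and apply Markov's inequality to $e^{\lambda n\hat p}$. Using $\lambda\ge1-e^{-\lambda}$, the probability that $\hat p$ lies beyond $a$, as seen from $p$, is at most
\[
\exp\big(np(e^\lambda-1)-n\lambda a\big)\le\exp\big(np(e^\lambda-1)-na(1-e^{-\lambda})\big)=\exp\big(-n(\sqrt a-\sqrt p)^2\big).
\]
Take $\sqrt a=\sqrt p\pm\eta$. The minus sign is needed only when $\sqrt p>\eta$.

Since $|\mu-c|\le\frac32$ and $\sqrt2+\frac32<3$, inequality \eqref{eq:cell} holds for $A$ and all $c$ except with probability $4e^{-n\eta^2}$. A union bound over the cells finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We work on the event of Lemma~\ref{lem:cell} and use \eqref{eq:cell} twice.

\paragraph{Bounding the bias.}
Let $\cB$ be a block that the algorithm splits, and let $i\in[d]$. By \eqref{eq:gain}, $\sqrt{G(\cB,i)}$ is the minimum over $c\in[-1,1]^{\cB}$ of the Euclidean norm of the vector with the $2|\cB|$ entries $\sqrt{p(A^i_z)}\,(\mu(A^i_z)-c_A)$. The same is true with hats. For each $c$, the two vectors differ by at most $3\eta$ in every entry. The triangle inequality therefore gives
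\[
\Big|\sqrt{\hat G(\cB,i)}-\sqrt{G(\cB,i)}\Big|\le3\eta\sqrt{2|\cB|}=\tfrac12\sqrt{\theta|\cB|}.
\]
Since $\ib$ maximizes $\hat G(\cB,\cdot)$, inequality \eqref{eq:greedy} follows. So the tree is $\theta$-greedy, and Lemma~\ref{lem:bias} bounds $L(\cP_k)$.

\paragraph{Bounding the variance.}
Let $c_A$ be the value of $m_n$ on a leaf $A\in\cP_k$. Either $c_A=\hat\mu(A)$ or $\hat p(A)=0$, so the first term in \eqref{eq:cell} vanishes at $c=c_A$. Hence $p(A)(\mu(A)-c_A)^2\le9\eta^2\le\theta$. Summing \eqref{eq:pyth} over the at most $2^k$ leaves gives
\[
\MSE\le L(\cP_k)+2^k\theta .
\]
The three bounds of Lemma~\ref{lem:bias} now give the three parts of the theorem. \qed

\end{document}
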